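# The Search Time of Hierarchical Posterior Matching and the Limits of Hierarchical Beam Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A millimeter wave base station can learn the Angle-of-Arrival (AoA) of a user by adaptively probing the beams of a hierarchical codebook. Chiu, Ronquillo and Javidi proposed hierarchical Posterior Matching ($hiePM$) for this task. Its best known acquisition rate is $I(1/3;p)$, where $p$ is the limiting flipping probability of narrow beams. It has been suggested that the gap between this rate and capacity comes only from the analysis.

In the original beam model, we show that $hiePM$ needs at most $\log_2(1/\delta)+\log_2(1/\epsilon)/C_1+O(1)$ probes on average for resolution $1/\delta$ and error probability $\epsilon$. With a converse, this determines the optimal search time up to an additive constant for all $\delta$ and $\epsilon$.

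For constant noise $p>0$, we find the exact rate of $hiePM$. It always exceeds $I(1/3;p)$, but no strategy on the codebook reaches capacity. We find the sharp loss at both ends of the noise range, and $hiePM$ attains it. At low SNR the optimal fraction of capacity is $8\ln2/(3+4\ln2)\approx0.9606$. We also show that $hiePM$ is not exactly rate-optimal at every noise level.

## I. Introduction

Millimeter wave (mmWave) links rely on narrow beams, so a base station (BS) must locate a user in angle before serving it. A BS with one RF chain tests one beam at a time. The codebook of Alkhateeb et al. [2] arranges the beams in a binary tree, which turns alignment into a noisy search over dyadic intervals.

Chiu, Ronquillo and Javidi [1] proposed $hiePM$, which probes the beam whose posterior is closest to one half. Their main theorem, building on [4], reads
$$\mathbb E[\tau_{\epsilon,\delta}]\le\frac{\log(1/\delta)}{I(1/3;p_{l'})}+\frac{\log(1/\epsilon)}{C_1(p_S)}+o\Big(\log\frac1{\delta\epsilon}\Big).\tag{1}$$
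Here $p_l$ is the flipping probability at level $l$, $S=\log(1/\delta)$, and $l'$ is of order $\log\log(1/\delta)$.

Chiu and Javidi [3] extended (1) to size-dependent noise with a floor $p_{\min}$. Their rate $I(1/3;p_{\min})$ is, to our knowledge, the best guarantee for this codebook. Random-walk and weight-based searches on trees [6]–[8] give the logarithmic order of the search time. Capacity is achievable with arbitrary query sets [5] or arbitrary intervals [3]. The refined bounds for feedback codes in [9], [10] and the beam designs in [11] also use query sets outside the tree.

These works leave open how much the tree constraint costs. The authors of [3] believed the shortfall of $hiePM$ from capacity to be a byproduct of their analysis. We show that this is so exactly when the noise vanishes.

### A. Our work and contributions

- In the model of [1], we reduce the first coefficient in (1) to $1$, replace the remainder by an explicit constant, and prove a matching converse (Theorem 1, Corollary 1).
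- Under constant noise, we show that $hiePM$ is a simple recursion. This yields its exact rate (Theorem 2).
- We prove that every strategy on the codebook stays below capacity when $p>0$. Our bounds match $hiePM$ as $p\to0$ and as $p\to1/2$ (Theorem 3).
- We construct strategies with a strictly higher rate than $hiePM$ at certain noise levels (Theorem 4).

Several ideas come from earlier work. Nested posteriors are used in [1], and the separation of search from confirmation goes back to Burnashev [12]. Gu and Xu [13] count separately the queries that distinguish the target from its neighbors. Random early termination is from [14]. The cancellation behind our recursion resembles the one in Schalkwijk's repetition codes [15]. The potential in Appendix D-B was derived from the follow-the-leader rule for Brownian scanning [16], [17], though no result on that rule is used.

### B. Notations

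We write $\log$ for the base-2 logarithm, $H$ for entropy and $h$ for binary entropy. For a flipping probability $p\in(0,1/2)$, let $q=1-p$, $\mu=p/q$, and
$$I(\rho;p)=h(\rho q+(1-\rho)p)-h(p),\qquad C(p)=1-h(p),\qquad C_1(p)=(1-2p)\log(1/\mu).$$

## II. System Model

We use the model of the main theorem of [1]: a single path, ideal beams and 1-bit measurements. The sector has $1/\delta=2^S$ bins, and the bin $\theta$ containing the AoA is uniform. The bins are the leaves of a complete binary tree of depth $S$. Each node at levels $1,\dots,S$ is a beam, which we identify with the set of bins below it.

**Assumption 1.** A probe of a level-$l$ node $D$ answers whether $\theta\in D$. The answer is flipped independently with probability $p_l$, where $1/2>p_1\ge p_2\ge\dots>0$.

*Remark 1.* In [1] the power gain $G_l^2$ is proportional to $2^l$, and the detection threshold is minimax. Comparison with a threshold at half the signal amplitude gives $p_l\le\exp(-|\alpha|^2PG_l^2/4\sigma^2)$, for fading coefficient $\alpha$ and raw SNR $P/\sigma^2$. Hence $\sum_lh(p_l)<\infty$ at every raw SNR. A noise floor arises when the gain saturates.

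## III. Sequential Alignment and Hierarchical Posterior Matching

### A. Sequential Beam Alignment

A strategy chooses probes adaptively, possibly at random. It stops at a time $\tau$ and outputs a bin $\hat\theta$.

**Definition 1.** $T^*(\delta,\epsilon)$ is the infimum of $\mathbb E[\tau]$ over strategies with $\mathbb P(\hat\theta\ne\theta)\le\epsilon$. The *optimal rate* is
$$\lim_{\epsilon\to0}\limsup_{\delta\to0}\frac{\log(1/\delta)}{T^*(\delta,\epsilon)}.$$
We denote it by $R^*(p)$ when $p_l\equiv p$.

### B. Hierarchical Posterior Matching

Let $\pi$ be the current posterior of $\theta$. Let $D$ be a deepest node with $\pi(D)\ge1/2$, and let $D'$ be its heavier child. The rule of [1] probes $D$ if $D$ is a leaf or $\pi(D')\le1-\pi(D)$, and probes $D'$ otherwise. We break ties between siblings to the left. The search ends at the first time $\tau_{\epsilon,\delta}$ at which a bin has posterior at least $1-\epsilon$.

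### C. Posterior Update under Constant Noise

Suppose $p_l\equiv p$. Up to normalization, a "no" multiplies the weight of the probed node by $\mu$ and a "yes" divides it by $\mu$. The *odds* of a node $D$ are $x=(1-\pi(D))/\pi(D)$.

> **Algorithm 1: Lower$(D,x)$**
>
> (a) If $x<1/2$ and $D$ has children $D_0,D_1$: call Lower$(D_0,2x+1)$, call Lower$(D_1,2x+\mu)$, and return.
>
> (b) Otherwise probe $D$. On "no", return. On "yes", call Lower$(D,\mu x)$ and then repeat (b).

**Lemma 1.** *Calling* Lower$(\mathrm{root},0)$ *repeatedly produces the probes of $hiePM$. At each call, $\pi$ is uniform on $D$ and $x<2$ is the odds of $D$. A call that returns has multiplied the weight of every bin in $D$ by $\mu$ and left the others unchanged.*

*Proof.* See Appendix C-A.

## IV. Analysis

We begin with the setting of (1).

**Theorem 1.** *For all $S\ge1$ and $\epsilon\in(0,1)$, $hiePM$ satisfies*
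$$\mathbb E[\tau_{\epsilon,\delta}]\le\log\frac1\delta+\frac{\log(1/\epsilon)}{C_1(p_S)}+\frac43\sum_{l=1}^S\frac{h(p_l)}{I(1/3;p_l)}+\frac3{2(1-2p_S)^2}.\tag{2}$$
*Conversely,*
$$T^*(\delta,\epsilon)\ge(1-\epsilon)\log\frac1\delta+\frac{\log(1/\epsilon)-2}{C_1(p_S)}-3.\tag{3}$$

**Corollary 1.** *If $\sum_lh(p_l)<\infty$, as in the beam model of [1], then uniformly in $\delta$ and $\epsilon$,*
$$T^*(\delta,\epsilon)=(1-\epsilon)\log\frac1\delta+\frac{\log(1/\epsilon)}{C_1(p_S)}+O(1).$$
*This is attained by $hiePM$ when $\epsilon\le1/S$, and by $hiePM$ with random early termination otherwise.*

*Proof of Theorem 1 and Corollary 1.* See Appendix B.

*Remark 2.* Rate $1$ is asserted in [1, Corollary 2]. It does not follow from (1), because $I(1/3;p)\to h(1/3)\approx0.918$ as $p\to0$. It does follow from (2) whenever $p_l\to0$.

Now let the noise be constant. For $y\ge\mu/2$, let $\langle y\rangle$ be the unique number $\mu^ny\in[\mu/2,1/2)$ with $n$ a nonnegative integer. Define
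$$\Lambda(y)=\frac{\ln y}{\ln(1/\mu)}+\frac y{1-\mu},\qquad\phi(s)=\frac{\Lambda(2s+1)+\Lambda(2s+\mu)}2-\Lambda(s).$$
Let $s_0=0$ and $s_{l+1}=\langle2s_l+\xi_{l+1}\rangle$, where the $\xi_l$ are independent and uniform on $\{1,\mu\}$. Put
$$\bar\phi=\lim_{l\to\infty}\mathbb E[\phi(s_l)],\qquad R(p)=\frac{1-2p}{\bar\phi},\qquad\gamma(y)=\min_{m\in\mathbb Z}\,(my+2^{1-m}).$$

**Theorem 2.** *Let $p_l\equiv p$. The limit $\bar\phi$ exists, and the convergence is geometric. For a constant $K=K(p)$, $hiePM$ satisfies*
$$-K(1+\epsilon S)\le\mathbb E[\tau_{\epsilon,\delta}]-\frac{\log(1/\delta)}{R(p)}-\frac{\log(1/\epsilon)}{C_1(p)}\le K.\tag{4}$$
*The function $R$ is continuous, and $R(p)>I(1/3;p)$. If $\mu^j=1/4$ for an integer $j$, then*
$$R(p)=\frac{4(1-2p)^2}{3+4j(1-2p)}.\tag{5}$$

*Proof.* See Appendix C-B.

**Theorem 3.** *The optimal rate satisfies:*

1. *$R^*(p)<C(p)$ for every $p\in(0,1/2)$;*
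2. *$R^*(p)\le\dfrac{2\ln2}{3+4\ln2}\,C_1(p)$ for every $p\in(0,1/2)$;*
3. *$R^*(p)\le1-\gamma(p)+O(p^2\log(1/p))$ as $p\to0$.*

*Proof.* See Appendix D.

**Corollary 2.** *Both $R(p)$ and $R^*(p)$ equal*
$$1-\gamma(p)+O\big(p^2\log^2(1/p)\big)\quad\text{as }p\to0,\qquad\Big(\frac{8\ln2}{3+4\ln2}+o(1)\Big)C(p)\quad\text{as }p\to\tfrac12.$$
*For any profile with $p_l\downarrow p>0$, the optimal rate lies in $[R(p),R^*(p)]$. It is therefore strictly between $I(1/3;p)$ and $C(p)$.*

*Proof.* See Appendix C-C.

Corollary 2 suggests that $R=R^*$ everywhere. This is false.

**Theorem 4.** *If $p/(1-p)=0.39\cdot2^{-k}$ for a sufficiently large integer $k$, then $R(p)<R^*(p)$.*

*Proof.* See Appendix E.

## V. Numerical Results

The table evaluates (5) for $j=1,2,4$, in bits per probe.

| $p$ | Earlier rate $I(1/3;p)$ | Exact rate $R(p)$ | Upper bound on $R^*(p)$ | Capacity |
|---|---|---|---|---|
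| $1/5$ | 0.2490 | $4/15\approx0.2667$ | below capacity | 0.2781 |
| $1/3$ | 0.07278 | $4/51\approx0.07843$ | 0.08005 | 0.08170 |
| $\sqrt2-1$ | 0.01898 | 0.02050 | 0.02060 | 0.02134 |

## VI. Conclusion and Future Work

When the beamforming gain keeps growing, $hiePM$ needs only a bounded number of probes beyond noiseless bisection and a final confirmation. With a noise floor, the codebook itself causes a loss of rate. We have not determined $R^*(p)$ at any fixed $p>0$, and Theorem 4 shows that the answer cannot always be $R(p)$. Sidelobe leakage and unquantized measurements also remain to be treated.

## Appendix A: Atoms and Acquired Information

A node is *opened* once a node strictly inside it has been probed. The maximal unopened nodes are the *atoms*. They partition the bins, and $\pi$ is uniform on each of them.

Let probe $t$ have level $l_t$ and posterior mass $\rho_t$. It is *opening* if it lies $k\ge1$ levels below an atom $A$. In that case $\rho_t=2^{-k}\pi(A)$, and the expected level of the atom containing $\theta$ rises by $m_t=(2-2^{1-k})\pi(A)$. For other probes put $m_t=0$.

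Consider a strategy with $\mathbb E[\tau]<\infty$ and error probability at most $\epsilon$. Let $J=S-\mathbb E[H(\pi)]$, with $\pi$ taken at time $\tau$. Then
$$(1-\epsilon)S-1\le J=\mathbb E\sum_tI(\rho_t;p_{l_t})\le\mathbb E\sum_tm_t\le S.\tag{6}$$
The first two relations are Fano's inequality and the chain rule. The third holds because a level-$l$ atom has conditional entropy $S-l$.

## Appendix B: Variable-Length Analysis for General Noise

Call a probe of $hiePM$ a *confirmation* if some bin has posterior above $2/3$. That bin is then an atom, and it is the node probed. Call the other probes *search probes*.

A search probe has $\rho_t\in[1/3,2/3]$, since either $\pi(D)\le2/3$ or $\pi(D')\in(1/3,1/2)$. If it is opening, it is therefore a child of an atom, and $m_t=2\rho_t\in[2/3,1]$.

### A. Search probes

Let $\kappa_l=h(p_l)/I(1/3;p_l)$ for $l\le S$, and $\kappa_{S+1}=0$. This sequence is nonincreasing. Let $H_j$ be the posterior entropy of the level-$j$ ancestor of $\theta$. Each $H_j$ is a supermartingale, and a probe of level $l\le j$ lowers it by $I(\rho;p_l)$ in expectation.

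The nonnegative potential $\sum_j(\kappa_j-\kappa_{j+1})H_j$ starts at $\sum_l\kappa_l$. At a level-$l$ search probe its expected decrease is at least $\kappa_lI(1/3;p_l)=h(p_l)$. Hence
$$\mathbb E\sum_{\rm search}h(p_{l_t})\le\sum_l\kappa_l.\tag{7}$$

Next consider the posterior entropy of the partition into atoms. It starts at $0$ and stays nonnegative. Its expected change is nonpositive at a confirmation. At a search probe the expected change is
$$m_t-I(\rho_t;p_{l_t})\le m_t-h(\rho_t)+h(p_{l_t})\le-\tfrac34(1-m_t)+h(p_{l_t}).$$
For $m_t=0$ the last step uses $h(1/3)>11/12$. Otherwise it follows from the concavity of $h(m/2)-m$ and its values at $m=2/3$ and $m=1$.

Summing and using (7) gives $\mathbb E\sum_{\rm search}(1-m_t)\le\frac43\sum_l\kappa_l$. By (6), the expected number of search probes is at most $S+\frac43\sum_l\kappa_l$.

### B. Confirmations

Here $p=p_S$. Let $z=\log\frac{\pi(\theta)}{1-\pi(\theta)}$. Let $Z$ count "yes" minus "no" answers among confirmations of $\theta$. Along these probes, $Z$ is a simple random walk with upward probability $q$.

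During a run of confirmations of $\theta$ we have $z\ge1+Z\log(1/\mu)$. Indeed, both sides move equally within a run. A run is interrupted only when $z\le1$, which forces $Z\le0$, and the next run starts with $z>1$.

The search has therefore stopped by the time $Z$ reaches $\lceil\log(1/\epsilon)/\log(1/\mu)\rceil$. The expected number of confirmations of $\theta$ is at most $\log(1/\epsilon)/C_1(p)+1/(1-2p)$.

By conditioning on the past, the expected number of confirmations of wrong bins equals $\mathbb E\sum2^{-z}$, summed over confirmations of $\theta$. Each term is at most $\frac12\min(1,\mu^Z)$. The walk visits an integer $j$ an expected $\min(1,\mu^{-j})/(1-2p)$ times. The sum is thus at most
$$\frac1{2(1-2p)}\sum_{j\in\mathbb Z}\mu^{|j|}=\frac1{2(1-2p)^2}.$$
This proves (2).

### C. Converse

Let $\theta'$ be the sibling of $\theta$, and let $N$ count the probes of these two leaves. Only these probes distinguish $\theta$ from $\theta'$. The KL divergence between the two transcript laws is therefore $C_1(p_S)\mathbb E[N\mid\theta]$.

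Apply data processing to the event that the output is $\theta$, and average over $\theta$ by convexity. Since $\mathbb P(\hat\theta=\theta)\ge1-\epsilon$ and $\mathbb P(\hat\theta=\theta')\le\epsilon$,
$$C_1(p_S)\mathbb E[N]\ge(1-\epsilon)\log(1/\epsilon)-1\ge\log(1/\epsilon)-2.$$

Let $n\le\tau-N$ be the number of probes before the first probe of $\theta$ or $\theta'$, with $n=\tau$ if there is none. Fix the random seed. If $\hat\theta=\theta$, the first $n$ answers determine the pair $\{\theta,\theta'\}$ through the next probe or the output. There are fewer than $2^{k+1}$ answer strings of length at most $k$, so $\mathbb P(\hat\theta=\theta,\ n\le k)\le2^{k+2-S}$. Thus
$$\mathbb E[n]\ge\sum_{k=0}^{S-3}(1-\epsilon-2^{k+2-S})\ge(1-\epsilon)S-3.$$
This proves (3). ∎

### D. Proof of Corollary 1

Only the upper bound for $\epsilon>1/S$ remains. Guess immediately with probability $\epsilon-1/S$, and otherwise run $hiePM$ with error target $1/S$. Since $Sp_S\le\sum_lh(p_l)$, we have $\log S=O(C_1(p_S))$. By (2), the expected time is at most $(1-\epsilon)S+O(1)$. ∎

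## Appendix C: The Exact Rate under Constant Noise

### A. Proof of Lemma 1

The claims about weights and odds follow by induction along the execution. In (b), the inner call cancels the preceding "yes".

Consider a probe of $D$ in (b). If $x\le1$, then $D$ is a deepest node of mass at least $1/2$. The rule of $hiePM$ selects it, because $D$ is a leaf or $x\ge1/2$.

If $x>1$, give $D$ weight $1$. Its sibling has weight $b\le1$, and the complement of its parent has weight $c<1$. These bounds hold at the call made by (a), and nested calls only decrease $b$ and $c$. So the parent is the deepest node of mass at least $1/2$, and $D$ is its heavier child (the left one if $b=1$). Since $c<1$, the rule selects $D$. ∎

### B. Proof of Theorem 2

Constants here depend on $p$. By monotonicity in $\epsilon$, we may assume $\epsilon<1/3$.

*Counting probes.* The calls of type (b) whose node contains $\theta$ form a nested chain $(D_k,x_k)_{k\ge0}$ determined by $\theta$. After a "yes" at index $k$, the next probe containing $\theta$ has index $k+1$. After a "no" it has index $\max(k-1,0)$.

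This walk leaves $k$ forever with probability $q(1-\mu)=1-2p$ at each visit. If continued indefinitely, it visits each index $1/(1-2p)$ times on average.

Let $k^*$ be the first index at which $D_k$ is a leaf and $x_k\le\epsilon/(1-\epsilon)$. Let $N_k$ count the visits to $k$ before stopping. A probe with odds $x$ contains $\theta$ with conditional probability $1/(1+x)$, so
$$\mathbb E[\tau_{\epsilon,\delta}]=\mathbb E\sum_{k<k^*}(1+x_k)N_k.\tag{8}$$
After a correct stop, the continued walk returns to $k$ with probability $\mu^{k^*-k}$. Hence
$$1-\mathbb P(\hat\theta\ne\theta\mid\theta)-\mu^{k^*-k}\le(1-2p)\mathbb E[N_k\mid\theta]\le1.\tag{9}$$

Let $\xi_l=1$ if the level-$l$ ancestor of $\theta$ is a left child, and $\xi_l=\mu$ otherwise. The chain enters level $l$ with odds $y_l=2s_{l-1}+\xi_l$. For $l<S$, it splits that node at odds $s_l=\langle y_l\rangle$.

Since $\Lambda(x)-\Lambda(\mu x)=1+x$, level $l<S$ contributes $\Lambda(y_l)-\Lambda(s_l)$ to $\sum_k(1+x_k)$. Level $S$ contributes $\log(1/\epsilon)/\log(1/\mu)+O(1)$. Regrouping gives
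$$\mathbb E\sum_{k<k^*}(1+x_k)=\sum_{l=1}^S\mathbb E[\phi(s_l)]+\frac{\log(1/\epsilon)}{\log(1/\mu)}+O(1).\tag{10}$$

*Convergence.* Consider Lipschitz functions on $[\mu/2,1/2]$ with equal values at the endpoints, and put $\|f\|=\operatorname{ess\,sup}|sf'(s)|$. The function $\phi$ belongs to this class, because
$$\phi(1/2)-\phi(\mu/2)=\tfrac12[\Lambda(2)-\Lambda(2\mu)]-[\Lambda(1/2)-\Lambda(\mu/2)]=0.$$
Let $\mathcal Pf(s)=\frac12f(\langle2s+1\rangle)+\frac12f(\langle2s+\mu\rangle)$. The operator $\mathcal P$ preserves the class, since $f(\langle\cdot\rangle)$ is continuous and $\langle2\rangle=\langle2\mu\rangle$. Moreover,
$$\|\mathcal Pf\|\le\|f\|\max_s\frac{2s}{2s+\mu}=\frac{\|f\|}{1+\mu}.$$
The ranges of $\mathcal P^l\phi$ are nested, so they shrink geometrically to a point $\bar\phi$. As $k^*=O(S+\log(1/\epsilon))$, (8)–(10) give (4).

Each $\mathcal P^l\phi$ is jointly continuous in $(\mu,s)$, and the convergence is locally uniform in $\mu$. Hence $R$ is continuous.

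*Strict improvement.* Count information as in (8), use (6), and let $\epsilon\to0$. This gives
$$\mathbb E\sum_{k:\,D_k\text{ not a leaf}}(1+x_k)\,I\Big(\frac1{1+x_k};p\Big)\le(1-2p)S.$$
All these $x_k$ lie in $[1/2,2)$, so each information term is at least $I(1/3;p)$. If $s_l\le2/5$, then $2s_l+1\in[1,9/5]$. Otherwise $2s_l+\mu\in[4/5,1+\mu]$. At each level, with probability at least $1/2$, one term thus exceeds $I(1/3;p)$ by a fixed amount. It follows that $\bar\phi\,I(1/3;p)<1-2p$.

*Closed form.* If $\mu^j=1/4$, then $\langle y\rangle=y/4$ on $[2\mu,2)$. So $y_{l+1}=y_l/2+\xi_{l+1}$ for $l\ge2$, and $\mathbb E[y_l]\to1+\mu$. Therefore $\bar\phi=j+\frac34\cdot\frac{1+\mu}{1-\mu}$, which gives (5). ∎

### C. Proof of Corollary 2

As $p\to1/2$, we have $\phi(s)\ln(1/\mu)\to\ln4+3/2$ uniformly in $s$. So $R(p)$ is asymptotic to the bound in Theorem 3(2). Finally, $C_1(p)\sim4C(p)$.

Now let $p\to0$ and $L=\log(1/p)$. The function $\gamma$ is concave, has $\gamma(0+)=0$, and satisfies
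$$\gamma(2y)=2\gamma(y)-2y.\tag{11}$$
Let $c(s)$ be the expected contribution of level $l+1$ given $s_l=s$. A left child contributes $2+2s$ and gives $s_{l+1}+\mu=2\mu(1+s)$. A right child with $y=2s+\mu<1/2$ contributes nothing and gives $s_{l+1}+\mu=2(s+\mu)$.

A right child with $y\ge1/2$ requires $s\ge1/8$. It contributes $1+y\le\gamma(2(s+\mu))+\mu$ and gives $\gamma(s_{l+1}+\mu)=O(pL)$. Using (11) and $\gamma(\mu(1+s))\le(1+s)\gamma(\mu)$, we obtain
$$c(s)+\mathbb E[\gamma(s_{l+1}+\mu)\mid s_l=s]-\gamma(s+\mu)\le1-2\mu+\gamma(\mu)+O(pLs).$$
Also $c(s)\ge1+s$. Average over $l$, and let $\bar s$ be the upper Cesàro limit of $\mathbb E[s_l]$. Then
$$1+\bar s\le\bar\phi\le1-2\mu+\gamma(\mu)+O(pL\bar s).$$
So $\bar s=O(pL)$ and $R(p)\ge1-\gamma(p)-O(p^2L^2)$. Theorem 3(3) gives the reverse bound.

Finally, let $p_l\downarrow p>0$. A BS with constant noise $p$ can simulate this profile by adding noise, so the optimal rate is at most $R^*(p)$.

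Conversely, the profile can simulate any constant noise $p'\in(p,1/2)$. It takes majority votes at the finitely many levels with $p_l>p'$, and adds noise as needed. By the count in (8)–(9), $hiePM$ probes those levels $O(1)$ times on average. Thus $R(p')$ is achievable, and we let $p'\downarrow p$. ∎

## Appendix D: Converse Bounds under Constant Noise

Let $\ell(\rho)=C(p)-I(\rho;p)$. This loss is symmetric about $1/2$ and increases with $|\rho-1/2|$. By (6),
$$\mathbb E\sum_t\ell(\rho_t)=C(p)\mathbb E[\tau]-J.\tag{12}$$

### A. Proof of Theorem 3(1)

Put $\eta=\min\{p/2,(1-2p)/10\}$. Call a probe *unbalanced* if $|\rho-1/2|\ge\eta$.

An opening probe that is not unbalanced has $\rho>1/4$, so it is a child of an atom. After the answer, the favored child is an atom whose mass $M$ satisfies
$$\tfrac12+\eta\le q-4\eta\le\frac{q\rho}{1-\rho}\le M\le q.$$
The next probe contains this atom, avoids it, or lies strictly inside it. Its mass is accordingly at least $M$, at most $1-M$, or at most $q/2$. In each case it is unbalanced.

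Since $m_t\le2$, (6) shows that there are at least $J/2$ opening probes on average. There are therefore at least $J/4-1/2$ unbalanced probes on average. By (6) and (12), $R^*(p)\le C(p)/(1+\ell(\frac12-\eta)/4)$. ∎

### B. Proof of Theorem 3(2)

Define
$$u(a,b)=a+b-(a-b)\ln(a/b),$$
$$f(b,c)=(2b+3c)\ln(b+c)+(c-2b)\ln b-4c\ln c+(3-\ln2)c.$$
Let $g$ be the symmetric function with $g(a,b,c)=u(a,b+c)+f(b,c)$ for $a\ge b\ge c>0$. All three functions are homogeneous of degree one.

**Lemma 2.** *For fixed $y,z>0$, the function $B(x;y,z)=g(x,y,z)-u(x,y+z)$ is convex in $x>0$.*

*Proof.* For $a\ge b\ge c$, write $m=b+c$. Then
$$\partial_ag=\frac ma-\ln\frac am,\qquad\partial_bg=\frac{a+c}m+\ln\frac{am}{b^2}+\frac cb,\qquad\partial_cg=\frac{a+c}m+\ln\frac{abm^2}{2c^4}+1.$$
The first two agree when $a=b$, and the last two agree when $b=c$. So $g$ is continuously differentiable.

Also $\partial_x^2u(x,y+z)=-(x+y+z)/x^2$. When $x$ is the largest, middle or smallest argument, $\partial_x^2B$ is respectively
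$$0,\qquad(a-b)\Big(\frac1{b^2}-\frac1{m^2}\Big),\qquad(a-b)\Big(\frac1{c^2}-\frac1{m^2}\Big)+\frac{(b-c)(2b+c)}{c^2m}.$$
Each is nonnegative. ∎

Delete the root and join its two children by an edge. A probe now asks which side of an edge contains $\theta$. Write $u(e)$ for $u$ evaluated at the masses of the two sides of an edge $e$. Write $g(v)$ for $g$ evaluated at the three branch masses of an internal vertex $v$. Put
$$V=\sum_vg(v)-\sum_{e\text{ joining internal vertices}}u(e).$$
Fix any edge $e$, and let $e_v$ be the edge at $v$ that leads toward $e$ or equals it. Then
$$V=u(e)+\sum_v\,[g(v)-u(e_v)].\tag{13}$$

Suppose $e$ is probed. Each bracket in (13) is $B(x;y,z)$, where the branches $y$ and $z$ lie on the same side of $e$. Let $Q(i)$ be the probability of answer $i$ when $\theta$ is on that side. The unnormalized masses after answer $i$ are $(x_i,Q(i)y,Q(i)z)$, with $\sum_ix_i=x$. By homogeneity and Lemma 2, the expected new bracket is
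$$\sum_iQ(i)\,B\big(x_i/Q(i);y,z\big)\ge B(x;y,z).$$
Next, $1-u(e)$ is the posterior mean of the natural log of the mass ratio in favor of the side containing $\theta$. Its expected increase is $(1-2p)\ln(1/\mu)$. So every probe lowers $V$ by at most $C_1(p)\ln2$ in expectation.

To evaluate $V$, take a most balanced edge $e$ in (13). At each $v$, the branch toward $e$ is a heaviest one, since a heavier branch would give a more balanced edge. Hence $V=u(e)+\sum_vf(b_v,c_v)$, where $b_v\ge c_v$ are the other two branch masses.

Since $f(\frac12,\frac12)=\frac32+2\ln2$, the initial value of $V$ is $1+(S-1)(\frac32+2\ln2)$. Moreover $u(e)\le1$, and for $b+c=1$ with $c\le1/2$,
$$f(b,c)\le-2b\ln b-4c\ln c+3c\le5h(c).$$
The chain rule for entropy gives $V\le1+5H(\pi)$. Stop at $\min(\tau,n)$, let $n\to\infty$, and use (6). We get
$$C_1(p)\ln2\cdot\mathbb E[\tau]\ge(S-1)\big(\tfrac32+2\ln2\big)-5(\epsilon S+1).\qquad∎$$

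### C. Proof of Theorem 3(3)

Here $p$ is small and all constants are absolute. Let $\ell_0(\rho)=1-h(\rho)$. Define
$$F(x)=\gamma(x)-(1+x)\log(1+x)+x\log x\qquad(0<x\le1),$$
with $F=0$ at $0$ and on $[1,\infty)$. We use four properties.

- On $[2^{-m},2^{1-m}]$ with $m\ge1$, we have $F'=m+\log x-\log(1+x)$. So $F$ is 1-Lipschitz.
- Taking $m=1$ in $\gamma$ gives $F(x)\le(1+x)\ell_0(\frac1{1+x})$, with equality on $[1/2,1]$.
- By (11), $F(x)=b(x)+\frac12F(2x)$ for $x\le1/2$, where $b(x)=(1+x)\ell_0(\frac1{2+2x})$. Here $b(0)=0$ and $b'(x)=O(x)$. In particular $F\ge0$.
- $F$ is convex between consecutive powers of two, and $F(x)=2x-(1+x)\log(1+x)$ at $x=2^{-j}$. So $F<0.14$.

Let $x$ be the odds of a heaviest atom. Put $\Psi=F(x+\mu)/(1+x)$, and let $\Psi'$ be its value after the next probe. Put $\omega=1-\pi(A)$ if that probe is a child of an atom $A$, and $\omega=1$ otherwise. We claim that, given the past,
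$$\ell(\rho)+\mathbb E[\Psi']-\Psi\ge F(p)-Kp(\omega+p).\tag{14}$$

*Case 1: the probe is a child of the heaviest atom, and $x+\mu\le1/2$.* The favored child has odds $\mu(2x+1)$ after "yes" and $2x+\mu$ after "no". Therefore
$$(1+x)\mathbb E[\Psi']=\tfrac q2\big[F(2\mu+2\mu x)+F(2x+2\mu)\big].$$
Also $(1+x)\ell(\rho)\ge b(x)-O(px)$. Apply the third property at $x+\mu$ and at $\mu$. Then $(1+x)$ times the left side of (14) is at least
$$b(x)-b(x+\mu)+\tfrac12F(2\mu)-O(p(x+p))=F(p)-O(p(x+p)).$$
Since $\omega=x/(1+x)$, (14) follows.

*Case 2: all other probes.* Now $\omega\ge1/4$ and $F(p)\le p$, so it suffices to show $\ell(\rho)\ge F(x)/(1+x)-O(p)$. As $\ell\ge\min(\ell_0,0.18)-O(p)$, we may replace $\ell$ by $\ell_0$. We may also assume $x<1$.

- If the probe contains or avoids the heaviest atom, then $\ell_0(\rho)\ge\ell_0(\frac1{1+x})$, and the second property applies.
- If it is a child of that atom, then $x>1/2-\mu$, and the same inequality holds up to $O(p)$.
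- If it is deeper, then $\ell_0(\rho)\ge\ell_0(1/4)>0.18>F(x)$.

This proves (14).

We have $m_t=1-\omega_t$, except for probes two or more levels below an atom. Those have $m_t\le2$ and $\ell(\rho_t)\ge1/6$. Hence $\omega_t\le1-m_t+12\ell(\rho_t)$. By (6) and (12), $\mathbb E\sum_t\omega_t\le13(\mathbb E[\tau]-J)$.

Summing (14) now gives
$$(1+13Kp)(\mathbb E[\tau]-J)+1\ge\big(h(p)+F(p)-Kp^2\big)\mathbb E[\tau].$$
Since $h(p)+F(p)=\gamma(p)+O(p^2)$, the result follows from (6). ∎

## Appendix E: Proof of Theorem 4

Let $w=0.39$ and $\mu=w2^{-k}$. In parts A and B, asymptotic notation refers to $k\to\infty$.

### A. The cost of a call

Call a routine on $D$ *admissible* if it probes only within $D$, returns almost surely when $\theta\notin D$, and returns with probability $\mu$ for each $\theta\in D$. Lower, run without stopping, is admissible. It remains so when its subcalls are replaced by admissible routines.

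A caller discards what was observed inside a subcall. A return then multiplies the weights on $D$ by $\mu$, as before.

Take the weights to be joint probabilities of $\theta$ and the retained history. Each probe then adds the current total weight to the expected search time. Define, for $x\ge\mu/2$,
$$qG(x)=\Lambda(x)+\sum_{l\ge0}(\mathcal P^l\phi-\bar\phi)(\langle x\rangle),\qquad G_n=G+n\bar\phi/q.$$
By Appendix C-B, $G$ is Lipschitz and
$$G_n(x)=\begin{cases}(1+x)/q+G_n(\mu x),&x\ge1/2,\\[2pt]\frac12G_{n-1}(2x+1)+\frac12G_{n-1}(2x+\mu),&x<1/2.\end{cases}\tag{15}$$
The cost of Lower per unit weight obeys the same recursion. For now, charge an outermost call on a leaf $G(x)$ per unit weight, in place of its probes. Then Lower costs $aG_n(x)$ on a node of height $n$, weight $a$ and odds $x$.

Differentiate (15). For $s<1/2$, $G'(s)$ is a sum of
$$m(s)=1+\min\{j:2^j(s+\mu)-\mu\ge1/2\}=O(k)$$
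values of $G'$ on $[1/2,2]$. On that interval, $G'(x)=1/q+\mu G'(\mu x)$. Hence, almost everywhere,
$$G'=1+O(\mu k)\ \text{ on }[1/2,2],\qquad G'(s)=m(s)+O(\mu k^2)\ \text{ on }[\mu/2,1/2).\tag{16}$$

### B. A cheaper admissible routine

Call a node $U$ *eligible* if it has height $n>k+1$ and odds $\eta/2$, with $\eta\in[0.5,0.56]$. Let its left and right children be $B_0$ and $B'$. For $1\le j\le k$, let $A_j$ and $B_j$ be the left and right children of $B_{j-1}$.

Start Lower on $U$ with weight $1$. Suppose that the first probe, of $B_0$, answers "yes", and that the calls on $A_1,\dots,A_k$ return. Lower does make these calls, since the odds at $B_j$ are $2^j\mu(2+\eta)-\mu<1/2$ for $j<k$. In units of $q2^{-k-1}$, the weights are now
$$B_k:\ 1,\qquad A_j:\ \mu2^{k-j},\qquad B':\ w,\qquad U^c:\ \eta w.$$
Call this state $Y$. Put $x=w(2+\eta)-2\mu$, the weight outside $B_{k-1}$, and $n'=n-k-1$.

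From $Y$, Lower calls $B_k$. It then lowers $B_0$ and $B'$, which are uniform and have equal weight. By symmetry, the cost $N$ of these last two steps is unchanged if $B'$ goes first. Since $\eta+\mu\ge1/2$, in that order they read:

> (∗) Call $B'$. Probe $B_0$. On "no", return. On "yes", call $A_1,\dots,A_k,B_k$, then call $B_0$ and return.

The call on $A_k$ in (∗) has odds $1+z$, where $z=w(1+\eta)+O(\mu)$.

We modify the routine by probing $B_{k-1}$ at $Y$.

- On "yes", call $B_k$ and then $A_k$. This restores $Y$, and we continue as Lower would.
- On "no", run (∗) without the call on $A_k$. Let $N'$ be the cost of this.

Every subcall receives its true odds. The old and new costs from $Y$ satisfy
$$q\,\mathcal C_{\rm old}=1+\mu+x+q\,[G_{n'}(\mu x+\mu^2)+N],$$
$$\mathcal C_{\rm new}=1+\mu+x+q\,[G_{n'}(\mu x+\mu)+\mu G_{n'}(1+x)+N']+p\,\mathcal C_{\rm old}.$$

The starting states for $N$ and $N'$ differ only in that $A_k$ is lighter by $\mu(1-\mu)$ for $N'$. By (16), this saves $\mu(1+O(\mu k))$ on each of $k+1$ steps: the call on $B'$, the probe, and the calls on $A_1,\dots,A_{k-1}$. After the omitted call, the two states agree. Thus
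$$N-N'=(k+1)\mu+q\mu\,G_{n'}(1+z)+o(\mu).$$
On $[\mu x+\mu^2,\mu x+\mu]$, $m(s)$ drops from $k+1$ to $k$ at $(s+\mu)/\mu=1/w+o(1)$. So (16) gives
$$G(\mu x+\mu)-G(\mu x+\mu^2)=\mu\,(k+1/w-1-x+o(1)).$$
It also gives $G(1+x)-G(1+z)=w+o(1)$. Combining these,
$$\frac{\mathcal C_{\rm new}-\mathcal C_{\rm old}}q=\mu\Big[\frac1w-2-w(1+\eta)+o(1)\Big]+p\mu\,G_{n'}(1+z).$$
The bracket is below $-0.02$ for large $k$. With $\vartheta=q^2p\mu2^{-k-1}$, the modified routine on $U$ therefore costs at most
$$G_n(\eta/2)+\vartheta\,G_{n'}(1+z)-0.02\,q^2\mu2^{-k-1}.\tag{17}$$

It remains to make the routine admissible. It returns with $A_k$ too light exactly when the new probe and the probe in (∗) both answer "no". The missing weight is $\vartheta(1-\mu)$. For uniform $\theta\in U$, it thus fails to return with probability $(1+\vartheta)(1-\mu)$.

Precede the routine by a uniformly random automorphism of the subtree at $U$. Run it with probability $1/(1+\vartheta)$, and return at once otherwise. The result is admissible, and its cost is at most (17) divided by $1+\vartheta$.

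Now $G_{n'}(1+z)\le G_n(\eta/2)+O(1)$ and $\vartheta=o(\mu2^{-k})$. The cost is therefore at most $G_n(\eta/2)-\beta$, for some $\beta>0$ independent of $n$ and $\eta$.

### C. Accumulating the savings

Fix a large $k$. Use the new routine at every eligible call, including within its own subcalls.

In any call, the weights of the subcalls sum to the weight of its node, because the call and all its subcalls fail to return with probability $1-\mu$. The saving of a call per unit weight is thus its own saving plus a weighted average of those of its subcalls.

The saving at the root is therefore at least $\beta$ times the expected number of eligible calls along a random chain of nested calls. At each ordinary split, this chain picks a child by a fair coin.

From any ordinary split, consider the following $2k$ choices: left twice, right $k-1$ times, left once, and right $k-2$ times. Unless an eligible call occurs earlier, the odds at the splits ending these four stages are
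$$\mu+O(\mu^2),\qquad0.39+o(1),\qquad(1.78+o(1))\mu,\qquad0.27105+o(1).$$
The last value lies in $[0.25,0.28]$, as eligibility requires. An eligible call descends at most $k+1$ levels. So the chain contains $\Omega(S)$ eligible calls on average.

The root is called $1/(1-\mu)$ times on average. The total charge is thus at most $(1/R(p)-\beta')S+O(1)$, for some $\beta'>0$.

Finally, we restore the true cost at the leaves. The expected number of outermost calls on the leaf $\theta$ is $1/(1-\mu)$. All odds are at most $2$, so the expected number on other leaves is at most $2/(1-\mu)$. The artificial charges therefore total $O(1)$.

Stop when such a call has collected $r$ more "yes" than "no" answers, and output its leaf. This takes $O(r)$ leaf probes on average and errs with probability at most $2\mu^r/(1-\mu)$. Since $r$ is arbitrary, $1/R^*(p)\le1/R(p)-\beta'$. ∎
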